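# One supermartingale for the Pemantle–Volkov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Volkov proved that vertex-reinforced random walk on $\mathbb Z$ almost surely has finite range, and that the range has exactly five points with positive probability. We give a one-page proof. It uses a single explicit nonnegative supermartingale, checked by three one-step computations, and needs no information on how the local times grow. It also gives $\mathbb P(\sup_n|X_n|>3j)\le 2(2/3)^j$. We then give short proofs of the other two theorems of Pemantle and Volkov on this walk.

## 1. Results

Let $X_0=0$, let $\mathcal F_n=\sigma(X_0,\dots,X_n)$, and define the *weight* of a site $y$ at time $n$ by
$$Z_n(y)=1+\#\{0\le i\le n: X_i=y\}.$$
Vertex-reinforced random walk, introduced by Pemantle [3], moves according to
$$\mathbb P(X_{n+1}=X_n\pm1\mid\mathcal F_n)=\frac{Z_n(X_n\pm1)}{Z_n(X_n-1)+Z_n(X_n+1)}.$$
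Every finite nearest-neighbour path from $X_0$ has positive probability. Let $R$ be the set of visited sites and $R'$ the set of sites visited infinitely often.

The main theorem of Pemantle and Volkov [4, Theorem 1.1] is the first sentence of the following statement.

**Theorem 1.** *We have $\mathbb P(|R|<\infty)=1$ and $\mathbb P(|R|=5)>0$. Moreover, for every integer $j\ge0$,*
$$\mathbb P\Big(\sup_n|X_n|>3j\Big)\le 2\,(2/3)^j .$$

Their Theorems 1.2 and 1.3 describe the set on which the walk is trapped. For $x\in\mathbb Z$ and $\alpha\in(0,1)$, let $\mathcal E(x,\alpha)$ be the event that $R'=\{x-2,\dots,x+2\}$ and
$$\frac{Z_n(x-1)}n\to\frac{1-\alpha}2,\qquad \frac{Z_n(x)}n\to\frac12,\qquad \frac{Z_n(x+1)}n\to\frac\alpha2,$$
$$\frac{\log Z_n(x-2)}{\log n}\to1-\alpha,\qquad \frac{\log Z_n(x+2)}{\log n}\to\alpha .$$

**Theorem 2.** *We have $\mathbb P(|R'|\le4)=0$.*

**Theorem 3.** *Let $x\in\mathbb Z$ and let $I\subset(0,1)$ be an interval of positive length. With positive probability, $\mathcal E(x,\alpha)$ holds for some $\alpha\in I$.*

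### Previous work

The original proof [4] compares the walk with Pólya and Friedman urns and couples it with a reflected walk. Volkov [7] used large deviations to prove trapping with positive probability on a large class of graphs, and finite range on trees of bounded degree. Benaïm and Tarrès [2] extended the trapping results to weighted graphs. For nonlinear reinforcement on $\mathbb Z$, see [1].

The strongest result for the present walk is due to Tarrès [5]: almost surely, some $\mathcal E(x,\alpha)$ holds. That theorem takes finite range as an input, and we do not reprove it.

The simplest earlier proof of Theorems 1–3 that I know is also due to Tarrès [6, §2]. It builds two families of $L^2$ martingales and derives Pólya-type and Friedman-type deviation estimates from them. It then combines these estimates in a bootstrap with three stopping times. Like [4], it shows that three properties sustain one another:

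- the ratio $Z_n(x+1)/Z_n(x-1)$ stays bounded;
- $Z_n(x+2)$ stays below a sublinear power of $Z_n(x)$;
- the walk does not reach $x+3$.

### What is new

We replace the urn estimates and the bootstrap by one inequality. Put
$$K_n(x)=\mathbf 1_{\{X_0<x\}}+\#\{i<n: X_i=x,\ X_{i+1}=x-1\}.$$
This counts the stays in the half-line $(-\infty,x-1]$ that have begun by time $n$. If $X_n\ge x$, all these stays have ended, so $K_n(x)$ is then the number of jumps from $x-1$ to $x$ made by time $n$.

**Escape lemma.** *For any starting point, any $x\in\mathbb Z$ and any $N\ge0$, on the event $\{X_N\le x,\ K_N(x)\ge1\}$ we have*
$$\mathbb P\big(X_n=x+3\text{ for some }n>N\mid\mathcal F_N\big)\le\frac{Z_N(x+2)\,Z_N(x+3)}{K_N(x)} .$$

By symmetry, the mirror-image bound holds for reaching $x-3$.

Section 2 proves the lemma and Theorem 1. Its only tool is that the expectation of a supermartingale does not increase. The lemma, its supermartingale and the explicit rate $2/3$ are, to my knowledge, new. Iterating a bound over blocks of three sites is taken from [4], where the rate is unspecified.

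Section 3 proves Theorems 2 and 3 by combining the lemma with a martingale of Tarrès. It is not needed for Theorem 1.

## 2. Proof of the main theorem

### Proof of the escape lemma

Let $\tau$ be the first time after $N$ at which the walk is at $x+3$. At a time $n\ge N$, write
$$(a,b,c,d,e)=\big(Z_n(x-1),\,Z_n(x),\,Z_n(x+1),\,Z_n(x+2),\,Z_n(x+3)\big),$$
$$k=K_n(x),\qquad q=\frac{de}{k}.$$

We need two counting facts.

**(A)** *If $X_n=x$, then $k+1\le a$.* Indeed, the walk has jumped $k$ times from $x-1$ to $x$, and it has visited $x-1$ exactly $a-1$ times.

**(B)** *If $X_n=x+1$, then $k+c\le b+d$.* Indeed, the walk has made $k$ jumps from $x-1$ to $x$ and $c-2$ jumps out of $x+1$. All these jumps land in $\{x,x+2\}$, a set it has visited $b+d-2$ times.

For $N\le n\le\tau$, define
$$G_n=\begin{cases} q & \text{if } X_n\le x,\\[2pt] q\,\dfrac{c}{c-1} & \text{if } X_n=x+1,\\[8pt] q+\dfrac ec & \text{if } X_n=x+2,\\[8pt] 1 & \text{if } X_n=x+3.\end{cases}$$
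In the second case $c\ge2$, because the current visit is counted.

We check that $G':=\mathbb E(G_{n+1}\mid\mathcal F_n)$ is at most $G_n$ when $N\le n<\tau$. Each step adds $1$ to the weight of the site where it lands, and only a step from $x$ to $x-1$ changes $k$.

- If $X_n<x$, then $X_{n+1}\le x$ and $q$ is unchanged, so $G'=G_n$.

- If $X_n=x$, then (A) gives $ak/(k+1)\le a-1$, so
$$G'=\frac a{a+c}\cdot q\,\frac k{k+1}+\frac c{a+c}\cdot q\,\frac{c+1}c\le q\,\frac{(a-1)+(c+1)}{a+c}=G_n .$$

- If $X_n=x+1$, then $de=qk$ and (B) give
$$G'=\frac b{b+d}\,q+\frac d{b+d}\Big(q\,\frac{d+1}d+\frac ec\Big)=q\Big(1+\frac{c+k}{c\,(b+d)}\Big)\le q\Big(1+\frac1c\Big)\le G_n .$$

- If $X_n=x+2$, then $e\ge1$ gives
$$G'=\frac c{c+e}\cdot q\,\frac{c+1}c+\frac e{c+e}\le q+\frac ec=G_n .$$

Thus $(G_{n\wedge\tau})_{n\ge N}$ is a nonnegative supermartingale, and it equals $1$ on $\{\tau\le n\}$. Hence $\mathbb P(\tau\le n\mid\mathcal F_N)\le G_N$ for all $n\ge N$. Since $X_N\le x$, the value $G_N$ is the stated bound. ∎

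### Proof of Theorem 1

*Finite range.* Let $x\ge1$. At the first visit to $x$, the site $x-1$ has weight at least $2$, and all sites to the right of $x$ have weight $1$. So the next step goes left with probability at least $2/3$. After that step $K(x)=2$, and by the lemma the walk avoids $x+3$ forever with conditional probability at least $1/2$. Therefore
$$\mathbb P(x+3\in R\mid x\in R)\le1-\tfrac23\cdot\tfrac12=\tfrac23 .$$
By induction, $\mathbb P(3j+1\in R)\le(2/3)^j$. Symmetry gives the tail bound, and so $R$ is almost surely finite.

*Five points.* With positive probability the walk begins with
$$0,1,2,1,0,-1,-2,-1,0,$$
followed by four repetitions of $1,0,-1,0$. It is then at $0$ and has jumped to $0$ five times from each side. The sites $\pm2$ have weight $2$ and the sites $\pm3$ have weight $1$. By the lemma with $x=0$ and its mirror image, each of $\pm3$ is ever reached with conditional probability at most $2/5$. So $R=\{-2,\dots,2\}$ with conditional probability at least $1/5$. ∎

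**Where the formula comes from** (motivation only). With frozen weights, the walk crosses an edge at a rate proportional to the product of the weights of its endpoints. On this time scale, $d$ grows at rate $cd$ and $k$ grows at rate $ab\ge kb$. By (B), $b-c\ge k-d$. So when $d\ll k$, the ratio $q=de/k$ decreases at a rate of about $de$ or more, which pays for the rate $de$ of escape to $x+3$. The corrections in $G_n$ turn this average balance into a one-step inequality.

Position-dependent corrections of this kind are standard in stochastic approximation. The competition between sites at distance three appears in [5, §2.2], and the computation at $x$ is a familiar Pólya urn identity.

## 3. The shape of the trap

### Tarrès's martingale

The martingale below and the first step of the proposition that follows are from [5, 6]. The second step is a variant of the power-law argument there. We include full proofs.

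For neighbouring sites $y,z$, put
$$S_n(y,z)=\sum_{i<n}\frac{\mathbf 1_{\{X_i=y,\ X_{i+1}=z\}}}{Z_i(z)},\qquad M_n(y)=S_n(y,y+1)-S_n(y,y-1).$$
Both terms of $M_n(y)$ have conditional expected increment
$$\frac{\mathbf 1_{\{X_n=y\}}}{Z_n(y-1)+Z_n(y+1)},$$
so $M_n(y)$ is a martingale.

Successive arrivals at a site find consecutive integer weights there. With $h(m)=\sum_{1\le j<m}1/j$, this gives
$$S_n(y-1,y)+S_n(y+1,y)=h(Z_n(y))-h(Z_0(y)). \tag{1}$$
Since $\sum_{j\ge m}j^{-2}\le2/m$, it also gives
$$\sum_{n\ge N}\big(M_{n+1}(y)-M_n(y)\big)^2\le\frac2{Z_N(y-1)}+\frac2{Z_N(y+1)} . \tag{2}$$
So each $M_n(y)$ is bounded in $L^2$ and converges almost surely.

Write $u_n\equiv v_n$ if $u_n-v_n$ has a finite limit, and $u_n\sim v_n$ if $u_n/v_n\to1$. Almost surely, for every $y$,
$$S_n(y,y+1)\equiv S_n(y,y-1),\qquad \log Z_n(y)\equiv S_n(y-1,y)+S_n(y+1,y). \tag{3}$$

We also use Lévy's extension of the Borel–Cantelli lemma [8, §12.15]. It states that for events $A_i\in\mathcal F_{i+1}$,
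$$\sum_{i<n}\mathbf 1_{A_i}\sim\sum_{i<n}\mathbb P(A_i\mid\mathcal F_i)$$
almost surely on the event that the right side tends to infinity.

### Proof of Theorem 2

Since $|R'|=5$ on $\mathcal E(x,\alpha)$, Theorem 2 is contained in the following statement.

**Proposition.** *Almost surely on $\{|R'|\le5\}$, the event $\mathcal E(x,\alpha)$ holds for some $x\in\mathbb Z$ and $\alpha\in(0,1)$.*

According to [5], the asymptotics on $\{|R'|=5\}$ were also obtained by Bienvenüe in his thesis.

*Proof.* By Theorem 1 the walk eventually stays in $R'$, so $R'$ is a nonempty interval. If $|R'|\le5$, there is therefore an $x$ with $x\in R'\subset[x-2,x+2]$. There are countably many choices of $x$, so we may fix one and work on this event. Relabel the sites so that $x=0$. The starting point plays no role below.

*Step 1: the sites $\pm1$.* The sums $S_n(2,3)$ and $S_n(-2,-3)$ are eventually constant. By (3), $S_n(2,1)$ and $S_n(-2,-1)$ converge, and hence
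$$\log Z_n(1)\equiv S_n(0,1)\equiv S_n(0,-1)\equiv\log Z_n(-1).$$
It follows that
$$\frac{Z_n(1)}{Z_n(-1)+Z_n(1)}\to\alpha\quad\text{for some }\alpha\in(0,1). \tag{4}$$

*Step 2: the sites $\pm2$.* The site $0$ is visited infinitely often. By (4) and Lévy's lemma, the number of jumps from $0$ to $1$ by time $n$ is asymptotic to $\alpha Z_n(0)$. The number of jumps from $1$ to $0$ differs from it by at most one. So the $j$th jump from $1$ to $0$ contributes $(\alpha+o(1))/j$ to $S_n(1,0)$, and
$$S_n(1,0)\sim\alpha\log Z_n(0).$$
Since $S_n(3,2)$ is eventually constant, (3) gives $\log Z_n(2)\equiv S_n(1,2)\equiv S_n(1,0)$. The same argument applies on the left, so
$$\log Z_n(2)\sim\alpha\log Z_n(0),\qquad \log Z_n(-2)\sim(1-\alpha)\log Z_n(0). \tag{5}$$
In particular, $\pm2\in R'$ and $Z_n(\pm2)=o(Z_n(0))$.

*Step 3: parity.* The walk alternates between even and odd sites. Hence both $Z_n(-1)+Z_n(1)$ and $Z_n(-2)+Z_n(0)+Z_n(2)$ equal $n/2+O(1)$. Together with (4) and (5), this gives every assertion in $\mathcal E(0,\alpha)$. ∎

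### Proof of Theorem 3

Relabel the sites so that $x=0$, and choose $p$ in the interior of $I$. For large $m$, consider the path that goes straight from the starting point to $0$, then makes $\lfloor pm\rfloor$ trips $0,1,0$, and then makes $\lfloor(1-p)m\rfloor$ trips $0,-1,0$. Let $N$ be its length. Write $\mathbb P_m$ and $\mathbb E_m$ for probability and expectation given that the walk begins with this path.

Let $\tau$ be the first time after $N$ at which the walk is at $\pm3$. At time $N$, the weights of $\pm2$ and $\pm3$ are at most $2$. The escape lemma and its mirror image give
$$\mathbb P_m(\tau<\infty)\le\frac4{\lfloor pm\rfloor}+\frac4{\lfloor(1-p)m\rfloor}=O(1/m). \tag{6}$$
On $\{\tau=\infty\}$, the proposition shows that $\mathcal E(0,\alpha)$ holds almost surely for some $\alpha\in(0,1)$. It remains to locate $\alpha$.

Let $D_n=h(Z_n(1))-h(Z_n(-1))$. Fix $n\ge N$, and let $\Delta$ denote the increment of a process between times $N$ and $n\wedge\tau$. By (1),
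$$\Delta D=\Delta M(0)+\Delta S(2,1)-\Delta S(-2,-1).$$
By (2), $\mathbb E_m[(\Delta M(0))^2]=O(1/m)$. The increment $\Delta S(2,1)$ is nonnegative, and since $M(2)$ is a martingale,
$$\mathbb E_m\,\Delta S(2,1)=\mathbb E_m\,\Delta S(2,3)\le\mathbb P_m(\tau<\infty).$$
The inequality holds because only the jump ending at time $\tau$ can contribute to $\Delta S(2,3)$, and it contributes at most $1$. The same bound holds for $\Delta S(-2,-1)$. Thus $\mathbb E_m|\Delta D|=O(m^{-1/2})$, uniformly in $n$.

On $\{\tau=\infty\}$ we have $D_n\to\log\frac\alpha{1-\alpha}$. Fatou's lemma yields
$$\mathbb E_m\Big[\,\Big|\log\frac{\alpha}{1-\alpha}-D_N\Big|\ ;\ \tau=\infty\Big]=O(m^{-1/2}).$$
Under $\mathbb P_m$ the number $D_N$ is deterministic, and it tends to $\log\frac p{1-p}$ as $m\to\infty$. By (6) and Markov's inequality,
$$\mathbb P_m(\tau=\infty,\ \alpha\in I)\to1 .$$
The prescribed initial path has positive probability for every $m$, so the theorem follows. ∎
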